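\documentclass[12pt,reqno]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{notation}{Notation}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\dbar}{\partial_{\overline z}}
\newcommand{\Nb}{N_{\mathcal B}}
\newcommand{\Nh}{N_{\mathcal H}}
\newcommand{\disth}{\mathsf{dist}_{\mathcal H}}
\newcommand{\distb}{\mathsf{dist}_{\mathcal B}}
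\newcommand{\Hess}{\mathsf{Hess}_{z_{\min}}\phi}

\begin{document}

\title[Asymptotics for the Dirichlet-Pauli operator]{A short proof of the semiclassical asymptotics for the Dirichlet-Pauli operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35P15, 81Q10, 81Q20, 30H10}
\keywords{Pauli operator, Cauchy-Pompeiu formula, Szeg\H{o} function, semiclassical analysis}

\begin{abstract}
We give a short proof of the estimates of Barbaroux, Le Treust, Raymond and Stockmeyer for the lowest eigenvalues of the Dirichlet-Pauli operator with a positive magnetic field. After a conformal map and a holomorphic change of gauge, the lower bound follows from the Cauchy-Pompeiu formula and the Cauchy-Schwarz inequality. No constant is lost, so the argument also proves their conjecture that the upper bound is sharp.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

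This article is about the Pauli operator $\mathscr P_h=[\sigma\cdot(-ih\nabla-A)]^2$ on a planar domain, with Dirichlet conditions. When the magnetic field is positive, its lowest eigenvalues $\lambda_k(h)$ are exponentially small as $h\to0$. Under generic assumptions, Barbaroux, Le Treust, Raymond and Stockmeyer \cite{BLRS} proved that
\[
\theta_0\,C_{\sup}(k)(1+o(1))\leq h^{k-1}e^{-2\phi_{\min}/h}\lambda_k(h)\leq C_{\sup}(k)(1+o(1))\,,
\]
with explicit constants $\phi_{\min}<0$, $C_{\sup}(k)>0$ and $\theta_0\in(0,1]$. They conjectured that $\theta_0$ can be replaced by $1$.

We present an elementary proof of their theorem, which gives $\theta_0=1$ in all cases. It uses no result of \cite{BLRS}.

\subsection{Setting}

We identify $\RR^2$ with $\CC$. The unit disk is $\DD$, the area measure is $\mathrm{d}m$, and $\dbar=\frac12(\partial_1+i\partial_2)$.

\begin{assumption}\label{ass.domain}
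The open set $\Omega\subset\RR^2$ is bounded, simply connected and of class $\mathscr C^2$. The magnetic field $B$ belongs to $\mathscr C^\infty(\overline\Omega;\RR)$.
\end{assumption}

\begin{definition}
The scalar potential $\phi\in H^1_0(\Omega)$ is the solution of $\Delta\phi=B$. The vector potential is $A=(-\partial_2\phi,\partial_1\phi)$.
\end{definition}

\begin{assumption}\label{ass.field}
The following conditions hold.
\begin{enumerate}[\rm (a)]
\item $B_0:=\inf_\Omega B>0$.
\item The function $\phi$ reaches its minimum $\phi_{\min}$ at a single point $z_{\min}$.
\item The Hessian $\Hess$ is positive definite.
\end{enumerate}
\end{assumption}

By (a) and the maximum principle, $\phi<0$ in $\Omega$, so that $z_{\min}\in\Omega$.

\subsection{The Dirichlet-Pauli operator}

The operator $\mathscr P_h$ has domain $(H^2\cap H^1_0)(\Omega;\CC^2)$ and is diagonal:
\[
\mathscr P_h=\begin{pmatrix}\mathscr L_h^-&0\\0&\mathscr L_h^+\end{pmatrix}\,,\qquad
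\mathscr L_h^\pm=(-ih\nabla-A)^2\pm hB\,.
\]
It is selfadjoint with compact resolvent, and $\mathscr C_c^\infty(\Omega)$ is a form core for $\mathscr L_h^\pm$. We write $\lambda_1(h)\leq\lambda_2(h)\leq\dots$ for the eigenvalues of $\mathscr P_h$, listed with multiplicity, and $\lambda_k^-(h)$ for those of $\mathscr L^-_h$.

\subsection{Results and relations with earlier work}

\subsubsection{Main theorem}

\begin{notation}
Let $\mathcal P_n$ be the space of polynomials in $z$ of degree at most $n$, with $\mathcal P_{-1}=\{0\}$. Let $\mathscr H^2(\Omega)$ be the Hardy space of $\Omega$, that is, the image of the Hardy space $\mathscr H^2(\DD)$ under a conformal map (see \cite[Chapter 10]{Duren}). Let $\mathscr H^2_k(\Omega)$ consist of its elements that vanish to order at least $k$ at $z_{\min}$. For a polynomial $P$ and for $u\in\mathscr H^2(\Omega)$, we set
\[
\Nb(P)^2=\int_{\CC}|P(y)|^2e^{-\Hess(y,y)}\dd m(y)\,,\qquad
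\Nh(u)^2=\int_{\partial\Omega}|u|^2\,\partial_\n\phi\dd s\,,
\]
where $\n$ is the outer unit normal. The distances associated with these two norms are $\distb$ and $\disth$.
\end{notation}

\begin{theorem}\label{theo.main}
Under Assumptions \ref{ass.domain} and \ref{ass.field}, for each fixed $k\geq1$ and as $h\to0$,
\[
\lambda_k(h)=C_{\sup}(k)\,h^{1-k}e^{2\phi_{\min}/h}(1+o(1))\,,
\]
where
\[
C_{\sup}(k)=2\left(\frac{\disth\big((z-z_{\min})^{k-1},\mathscr H^2_k(\Omega)\big)}{\distb\big(z^{k-1},\mathcal P_{k-2}\big)}\right)^2.
\]
If $\Omega=\DD$ and $B$ is radial, then
\[
C_{\sup}(k)=\frac{B(0)^k\,\Phi}{2^{k-2}(k-1)!}\,,\qquad\Phi=\frac1{2\pi}\int_\Omega B\dd m\,.
\]
\end{theorem}

This contains \cite[Theorem 1.3]{BLRS} and settles the conjecture of \cite[Remark 1.10]{BLRS}.

\begin{remark}
The smoothness of $\partial\Omega$ enters the proof only through property (R) of Section \ref{sec.szego}. Hence the theorem remains true for Dini-smooth boundaries, with $\mathscr P_h$ defined by its quadratic form on $H^1_0$. This sharpens \cite[Corollary 1.11]{BLRS}.
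\end{remark}

\subsubsection{Relations with earlier work}

\begin{enumerate}[\rm i.]
\item Ekholm, Kova\v r\'\i k and Portmann \cite{EKP} gave an exponential lower bound for $\lambda_1(h)$, and Helffer and Persson Sundqvist \cite{HP} found the exact rate $2\phi_{\min}$. Our cutoff $1-e^{2\phi/h}$ is taken from \cite[Section 4]{HP}. It is multiplied by monomials in \cite[Section 5]{HP} to treat the disk with a constant field.

\item The closest work is \cite{BLRS}. From it we take the roles of the Hardy and Segal-Bargmann norms, the use of the Riemann map, and the idea of reducing to Taylor polynomials at $z_{\min}$. The lower bound of \cite{BLRS} rests on elliptic estimates for magnetic Cauchy-Riemann operators, weighted Bergman projections on $h$-dependent subdomains, localization of the eigenfunctions, and Fourier analysis in a boundary layer. Here all of this is replaced by Lemma \ref{lem.key}. The one-dimensional optimization and the density argument behind the upper bound of \cite{BLRS} are not needed either.

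\item One-term asymptotics are known for radial fields on an annulus \cite{Lav} and for the Dirac operator with infinite-mass boundary condition \cite{Bag}. The introduction of \cite{Bag} records the general Dirichlet-Pauli case as open. We know of no later solution, and of no other proof of \cite[Theorem 1.3]{BLRS}.

\item Our complex-analytic tools are classical. Normalizing a weight on the circle by a zero-free holomorphic function is Szeg\H{o}'s method \cite[Chapter X]{Szego}. Estimating a Taylor coefficient by pairing with a meromorphic kernel is the usual duality for extremal problems in Hardy spaces \cite[Chapter 8]{Duren}.
\end{enumerate}

\subsection{About the strategy of the proof}

Consider $k=1$ and $\Omega=\DD$, with $z_{\min}=0$. We must compare $\int|\dbar w|^2e^{-2\phi/h}$ with $\int|w|^2e^{-2\phi/h}$ for $w$ vanishing on the boundary. Heuristically, the second integral only sees $w(0)$, and
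\[
w(0)=-\frac1\pi\int_\DD\frac{\dbar w(\zeta)}{\zeta}\dd m(\zeta)\,.
\]
Ignore the pole for a moment. The Cauchy-Schwarz inequality then bounds $|w(0)|^2$ by the energy times $\pi^{-2}\int|\zeta|^{-2}e^{2\phi/h}$, and this last integral concentrates on the circle. If $\partial_\n\phi$ is constant, the function $w=1-e^{2\phi/h}$ is asymptotically a case of equality.

In general, multiplying $w$ by a suitable holomorphic function, which commutes with $\dbar$, compensates for the variations of $\partial_\n\phi$. The pole is harmless, because $\dbar w$ is exponentially small in the interior compared with the energy. For $k\geq2$, we expand the Cauchy kernel to order $k$.

Section \ref{sec.gauge} performs the change of unknown, and Section \ref{sec.weights} computes two limits by dominated convergence. The upper and lower bounds are proved, independently of each other, in Sections \ref{sec.upper} and \ref{sec.lower}.

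Throughout, $k$ is fixed and $h$ is small. The constants $C$ and the terms $o(1)$ never depend on the function being estimated, and $C$ does not depend on $h$.

\section{Change of gauge}\label{sec.gauge}

\subsection{The Riemann map and the Szeg\H{o} function}\label{sec.szego}

Let $F:\DD\to\Omega$ be the conformal map with $F(0)=z_{\min}$ and $\rho:=F'(0)>0$. We use the following classical fact, valid whenever $\partial\Omega$ is a Dini-smooth Jordan curve, and in particular when it is $\mathscr C^2$ \cite[Theorems 2.6 and 3.5]{Pom}.
\begin{enumerate}
\item[(R)] The map $F$ extends to a homeomorphism $\overline\DD\to\overline\Omega$, and $F'$ extends to a continuous function without zeros on $\overline\DD$.
\end{enumerate}
Set $\varphi=\phi\circ F\in H^1_0(\DD)$. Its Laplacian $|F'|^2B\circ F$ lies between two positive constants. A solution of the Dirichlet problem in $\DD$ with bounded right-hand side is in $W^{2,p}(\DD)$ for all $p<\infty$ \cite[Theorem 9.15]{GT}, so $\varphi\in\mathscr C^1(\overline\DD)$. Moreover, there is $c>0$ such that
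\begin{equation}\label{eq.phi}
\varphi(z)\leq-c(1-|z|)\quad\text{and}\quad\varphi(z)-\phi_{\min}\geq c|z|^2\qquad\text{on }\overline\DD\,.
\end{equation}
The first inequality follows by comparing $\varphi$ with $c(|z|^2-1)$ through the maximum principle. The second follows from (b), (c) and compactness. In particular, the radial derivative of $\varphi$ on $\partial\DD$ satisfies
\[
\partial_r\varphi=|\nabla\varphi|=|F'|\,(\partial_\n\phi)\circ F\geq c\,.
\]

Let $U\in\mathscr C(\overline\DD)$ be the harmonic function equal to $\log\partial_r\varphi$ on $\partial\DD$. Let $\widetilde U$ be a harmonic conjugate of $U$ in $\DD$, and set $S=e^{-(U+i\widetilde U)/2}$. Then $S$ is holomorphic in $\DD$, its modulus is continuous and positive on $\overline\DD$, and
\begin{equation}\label{eq.S}
|S|^2\,\partial_r\varphi=1\quad\text{on }\partial\DD\,.
\end{equation}

\subsection{The reduced problem}

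We define
\begin{align*}
q_h(w)&=\frac h\pi\int_\DD|\dbar w|^2\,|S|^2e^{-2\varphi/h}\dd m\,,\\
\|w\|_h^2&=\int_\DD|w|^2\,|SF'|^2e^{-2(\varphi-\phi_{\min})/h}\dd m\,,
\end{align*}
and
\begin{equation}\label{eq.minmax}
\nu_k(h)=\inf_{\substack{V\subset\mathscr C_c^\infty(\DD)\\ \dim V=k}}\ \sup_{w\in V\setminus\{0\}}\frac{q_h(w)}{\|w\|_h^2}\,.
\end{equation}
For fixed $h$, both forms are continuous on $H^1_0(\DD)$. By density, $\mathscr C_c^\infty(\DD)$ may therefore be replaced by $H^1_0(\DD)$ in \eqref{eq.minmax}.

\begin{lemma}\label{lem.gauge}
We have $\mathscr L_h^+\geq2B_0h$ and $\lambda_k^-(h)=4\pi h\,e^{2\phi_{\min}/h}\nu_k(h)$.
\end{lemma}

\begin{proof}
Let $L_j=-ih\partial_j-A_j$, so that $[L_1,L_2]=ihB$. On $\mathscr C_c^\infty(\Omega)$ we have the well-known factorization (see \cite{EKP,HP})
\[
\mathscr L_h^-=(L_1-iL_2)(L_1+iL_2)\,,\qquad L_1+iL_2=-2ih\,e^{-\phi/h}\,\dbar\,e^{\phi/h}\,.
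\]
Thus $\mathscr L_h^-\geq0$, and $\mathscr L_h^+=\mathscr L_h^-+2hB\geq2B_0h$.

The map $w\mapsto u=e^{-\phi/h}\,(Sw)\circ F^{-1}$ is a linear bijection from $\mathscr C_c^\infty(\DD)$ onto $\mathscr C_c^\infty(\Omega)$. Since $\dbar(Sw)=S\dbar w$, the change of variables $F$ gives
\[
\langle u,\mathscr L_h^-u\rangle_{L^2(\Omega)}=4\pi h\,q_h(w)\,,\qquad\|u\|^2_{L^2(\Omega)}=e^{-2\phi_{\min}/h}\|w\|_h^2\,.
\]
We conclude by the min-max principle.
\end{proof}

\begin{notation}
We denote by $d_h$ the distance from $z^{k-1}$ to $\mathcal P_{k-2}$ for the norm $\|\cdot\|_h$.
\end{notation}

We will show that $\nu_k(h)=(1+o(1))\,d_h^{-2}$.

\section{On the two exponential weights}\label{sec.weights}

We will use the following observation twice. If Hermitian forms $b_h$ on a finite-dimensional space converge pointwise to a positive definite form $b$, then $b_h=(1+o(1))\,b$ uniformly. Indeed, their matrices converge, by polarization.

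\subsection{Concentration on the boundary}

\begin{lemma}\label{lem.boundary}
Let $g$ be bounded and measurable on $\overline\DD$, and continuous near $\partial\DD$. Then
\[
\lim_{h\to0}\frac1{\pi h}\int_\DD g\,e^{2\varphi/h}\dd m=\frac1{2\pi}\int_0^{2\pi}(g|S|^2)(e^{i\theta})\dd\theta\,.
\]
\end{lemma}

\begin{proof}
Write $z=(1-ht)e^{i\theta}$ with $0<t<1/h$, so that $\mathrm{d}m=h(1-ht)\dd t\dd\theta$. The factor $e^{2\varphi(z)/h}$ tends to $e^{-2t\partial_r\varphi(e^{i\theta})}$, and it is at most $e^{-2ct}$ by \eqref{eq.phi}. By dominated convergence, the limit equals $\frac1{2\pi}\int_0^{2\pi}(g/\partial_r\varphi)(e^{i\theta})\dd\theta$. Now use \eqref{eq.S}.
\end{proof}

\subsection{Concentration at the minimum}

\begin{lemma}\label{lem.laplace}
For all $p=\sum_{n=0}^ka_nz^n$,
\begin{equation}\label{eq.equiv}
C^{-1}\|p\|_h^2\leq\sum_{n=0}^kh^{n+1}|a_n|^2\leq C\|p\|_h^2\,.
\end{equation}
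Moreover,
\begin{equation}\label{eq.dh}
d_h^2=(1+o(1))\,h^k\rho^{2-2k}|S(0)|^2\,\distb\big(z^{k-1},\mathcal P_{k-2}\big)^2\,.
\end{equation}
\end{lemma}

\begin{proof}
Fix $P\in\mathcal P_k$ and let $p(z)=P(\rho z/\sqrt h)$. In the integral defining $\|p\|_h^2$, put $z=\sqrt h\,y/\rho$. For fixed $y$, we have $F(z)=z_{\min}+\sqrt h\,y+\mathscr O(h)$. Hence the factor $e^{-2(\varphi(z)-\phi_{\min})/h}$ tends to $e^{-\Hess(y,y)}$, and it is at most $e^{-2c|y|^2/\rho^2}$ by \eqref{eq.phi}. By dominated convergence,
\[
\|p\|_h^2=(1+o(1))\,h\,|S(0)|^2\Nb(P)^2\,,
\]
and this is uniform in $P\in\mathcal P_k$ by the observation above. The coefficients of $P$ are $(\sqrt h/\rho)^na_n$. The equivalence of norms on $\mathcal P_k$ gives \eqref{eq.equiv}. Minimizing over monic $p$ of degree $k-1$ gives \eqref{eq.dh}.
\end{proof}

\subsection{Computation of $C_{\sup}(k)$}

The next lemma is Szeg\H{o}'s extremal formula.

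\begin{lemma}\label{lem.hardy}
We have $\disth\big((z-z_{\min})^{k-1},\mathscr H^2_k(\Omega)\big)^2=2\pi\rho^{2k-2}|S(0)|^{-2}$.
\end{lemma}

\begin{proof}
Since $S$ and $1/S$ are bounded, $u\mapsto g=(u\circ F)/S$ is a bijection from $\mathscr H^2(\Omega)$ onto $\mathscr H^2(\DD)$. Write $g=\sum_{n\geq0}g_nz^n$. By \eqref{eq.S},
\[
\Nh(u)^2=\int_0^{2\pi}|u\circ F|^2\,\partial_r\varphi\dd\theta=\int_0^{2\pi}|g|^2\dd\theta=2\pi\sum_{n\geq0}|g_n|^2\,.
\]
The condition $u\in(z-z_{\min})^{k-1}+\mathscr H_k^2(\Omega)$ means that $g_n=0$ for $n<k-1$ and $g_{k-1}=\rho^{k-1}/S(0)$. The minimum is reached when all the other coefficients vanish.
\end{proof}

Together with \eqref{eq.dh}, this yields
\begin{equation}\label{eq.constant}
4\pi h\,d_h^{-2}=(1+o(1))\,C_{\sup}(k)\,h^{1-k}\,.
\end{equation}

\section{Upper bounds}\label{sec.upper}

\begin{proposition}\label{prop.upper}
We have $\nu_k(h)\leq(1+o(1))\,d_h^{-2}$.
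\end{proposition}

\begin{proof}
We test \eqref{eq.minmax} on the functions
\[
w=(1-e^{2\varphi/h})\,p\,,\qquad p=\sum_{n=0}^{k-1}a_nz^n\,.
\]
They are $\mathscr C^1$ on $\overline\DD$ and vanish on $\partial\DD$, so they form a $k$-dimensional subspace of $H^1_0(\DD)$.

\begin{enumerate}[\rm i.]
\item \emph{The norm.} Since $\varphi\leq0$ and $\phi_{\min}<0$, \eqref{eq.equiv} gives
\[
\|w-p\|_h^2\leq Ce^{2\phi_{\min}/h}\|p\|^2_{L^2(\DD)}\leq Ch^{-k}e^{2\phi_{\min}/h}\|p\|_h^2\,.
\]
Hence $\|w\|_h=(1+o(1))\|p\|_h$.

\item \emph{The energy.} We have $|\dbar w|=h^{-1}|p|\,|\nabla\varphi|\,e^{2\varphi/h}$, and $|\nabla\varphi|=|S|^{-2}$ on $\partial\DD$. By Lemma \ref{lem.boundary},
\[
q_h(w)=\frac1{\pi h}\int_\DD|p|^2|\nabla\varphi|^2|S|^2e^{2\varphi/h}\dd m
\longrightarrow\frac1{2\pi}\int_0^{2\pi}|p(e^{i\theta})|^2\dd\theta\,.
\]
Thus $q_h(w)=(1+o(1))\sum_n|a_n|^2$, uniformly in $p$.

\item \emph{The quotient.} By the definition of $d_h$, we have $|a_{k-1}|\,d_h\leq\|p\|_h$. For $n\leq k-2$, \eqref{eq.equiv} gives $|a_n|^2\leq Ch^{1-k}\|p\|_h^2$. Since $d_h^2$ is of order $h^k$,
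\[
\sum_{n=0}^{k-1}|a_n|^2\leq(1+Ch)\,d_h^{-2}\|p\|_h^2\,.
\]
\end{enumerate}
The three estimates together give $q_h(w)\leq(1+o(1))\,d_h^{-2}\|w\|_h^2$.
\end{proof}

\section{Lower bounds}\label{sec.lower}

\begin{proposition}\label{prop.lower}
We have $\nu_k(h)\geq(1+o(1))\,d_h^{-2}$.
\end{proposition}

\subsection{Approximation by a polynomial}

For $f\in L^2(\DD)$, let
\[
\mathcal Kf(z)=\frac1\pi\int_\DD\frac{f(\zeta)}{z-\zeta}\dd m(\zeta)\,.
\]
The Cauchy-Pompeiu formula \cite[Theorem 1.2.1]{Hor} states that $w=\mathcal K(\dbar w)$ for $w\in\mathscr C_c^\infty(\DD)$. Since $\frac1\pi\int_{|z|<2}|z|^{-1}\dd m=4$, Young's convolution inequality gives
\begin{equation}\label{eq.young}
\|\mathcal Kf\|_{L^2(\DD)}\leq4\|f\|_{L^2(\DD)}\,.
\end{equation}
Let $R=\{\frac12<|\zeta|<1\}$. We define a linear map $T:\mathscr C_c^\infty(\DD)\to\mathcal P_{k-1}$ by
\[
Tw=\sum_{n=0}^{k-1}a_n(w)z^n\,,\qquad a_n(w)=-\frac1\pi\int_R\frac{\dbar w(\zeta)}{\zeta^{n+1}}\dd m(\zeta)\,.
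\]

\begin{lemma}\label{lem.key}
For all $w\in\mathscr C_c^\infty(\DD)$,
\begin{enumerate}[\rm (a)]
\item $|a_{k-1}(w)|^2\leq(1+o(1))\,q_h(w)$,
\item $\|w-Tw\|_h^2\leq Ch^{k+1}q_h(w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f=\dbar w$ and $M=\frac1\pi\int_R|\zeta|^{-k}|f|\dd m$. By the Cauchy-Schwarz inequality and Lemma \ref{lem.boundary},
\begin{equation}\label{eq.M}
M^2\leq q_h(w)\cdot\frac1{\pi h}\int_R|\zeta|^{-2k}|S|^{-2}e^{2\varphi/h}\dd m=(1+o(1))\,q_h(w)\,.
\end{equation}
Since $|a_n(w)|\leq M$ for all $n\leq k-1$, this proves (a).

To prove (b), we write $w-Tw=w_0+w_1$, with
\[
w_0=\mathcal K(\mathbf 1_{\DD\setminus R}f)\,,\qquad w_1=\mathcal K(\mathbf 1_Rf)-Tw\,.
\]
\begin{enumerate}[\rm i.]
\item On $\DD\setminus R$, we have $e^{-2\varphi/h}\geq e^{c/h}$ by \eqref{eq.phi}. The weight in $\|\cdot\|_h$ is bounded uniformly in $h$, so \eqref{eq.young} gives
\[
\|w_0\|_h^2\leq C\|f\|^2_{L^2(\DD\setminus R)}\leq Ch^{-1}e^{-c/h}q_h(w)\,.
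\]

\item For $|z|\leq\frac14$, summing a finite geometric series gives
\[
w_1(z)=\frac{z^k}\pi\int_R\frac{f(\zeta)}{\zeta^k(z-\zeta)}\dd m(\zeta)\,,\qquad\text{so}\qquad|w_1(z)|\leq4M|z|^k\,.
\]
By \eqref{eq.equiv} and \eqref{eq.M}, this region contributes at most $16M^2\|z^k\|_h^2\leq Ch^{k+1}q_h(w)$ to $\|w_1\|_h^2$.

\item For $|z|>\frac14$, the weight in $\|\cdot\|_h$ is at most $Ce^{-c/(8h)}$ by \eqref{eq.phi}. Moreover, \eqref{eq.young}, \eqref{eq.M} and $\varphi\leq0$ give
\[
\|w_1\|^2_{L^2(\DD)}\leq C\big(\|f\|^2_{L^2(\DD)}+M^2\big)\leq Ch^{-1}q_h(w)\,.
\]
So this region contributes at most $Ch^{-1}e^{-c/(8h)}q_h(w)$ to $\|w_1\|_h^2$.
\end{enumerate}
Adding the three contributions proves (b).
\end{proof}

\subsection{Proof of Proposition \ref{prop.lower}}

Let $V\subset\mathscr C_c^\infty(\DD)$ have dimension $k$. Since $\dim\mathcal P_{k-2}=k-1$, there is a nonzero $w\in V$ such that $Tw$ is orthogonal to $\mathcal P_{k-2}$ for the scalar product of $\|\cdot\|_h$. Then $\|Tw\|_h=|a_{k-1}(w)|\,d_h$. By Lemma \ref{lem.key}, and because $d_h$ is of order $h^{k/2}$,
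\begin{align*}
\|w\|_h&\leq\|Tw\|_h+\|w-Tw\|_h\\
&\leq\big((1+o(1))\,d_h+Ch^{(k+1)/2}\big)\,q_h(w)^{1/2}=(1+o(1))\,d_h\,q_h(w)^{1/2}\,.
\end{align*}
The term $o(1)$ does not depend on $V$, so the proposition follows from \eqref{eq.minmax}.\qed

\subsection{Proof of Theorem \ref{theo.main}}

Lemma \ref{lem.gauge}, Propositions \ref{prop.upper} and \ref{prop.lower}, and \eqref{eq.constant} give
\[
\lambda_k^-(h)=C_{\sup}(k)\,h^{1-k}e^{2\phi_{\min}/h}(1+o(1))\,.
\]
For small $h$, this is below $2B_0h$, hence below the spectrum of $\mathscr L_h^+$. Therefore $\lambda_k(h)=\lambda_k^-(h)$.

Suppose finally that $\Omega=\DD$ and $B$ is radial. Then $\phi$ is radial, $z_{\min}=0$, $F(z)=z$ and $\Hess=\frac12B(0)\,\mathrm{Id}$. By the divergence theorem, $\partial_r\varphi=\Phi$ on $\partial\DD$, so $|S|^{-2}=\Phi$. Lemma \ref{lem.hardy} shows that the squared Hardy distance is $2\pi\Phi$. The monomials are orthogonal for $\Nb$, so
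\[
\distb\big(z^{k-1},\mathcal P_{k-2}\big)^2=2\pi\int_0^\infty r^{2k-1}e^{-B(0)r^2/2}\dd r=\frac{2^k\pi\,(k-1)!}{B(0)^k}\,.
\]
This gives the stated value of $C_{\sup}(k)$.\qed

\end{document}
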